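# A polynomial kernel for Interval Edge Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Interval Edge Deletion problem the input is a graph $G$ and an integer $k$, and the question is whether removing at most $k$ edges turns $G$ into an interval graph. The problem models the correction of false overlaps in physical mapping of DNA. Cao [SODA 2016] showed that it is fixed-parameter tractable. Polynomial kernels have since been found for the vertex deletion variant [Agrawal et al., SODA 2019] and for the edge addition variant [Sheng, Bai and Xiao, 2026], but the question for edge deletion has stayed open. We answer it by giving a deterministic kernel with $\mathcal O(k^{18})$ vertices. Hence each of the three basic modification problems for interval graphs has a polynomial kernel.

## 1 Introduction

The Interval Edge Deletion problem asks whether a graph $G$ has at most $k$ edges whose removal leaves an interval graph, that is, an intersection graph of intervals on a line. Goldberg, Golumbic, Kaplan and Shamir [9] studied it as a model of physical mapping with false positive overlaps, and proved it NP-complete. Its two closest relatives are Interval Completion, where edges are added, and Interval Vertex Deletion.

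All three problems resisted the standard tools of parameterized complexity for a long time. Kaplan, Shamir and Tarjan [12] asked in 1994 whether Interval Completion is fixed-parameter tractable, and a positive answer came only in 2007 [16]. Cao and Marx [5] then settled the vertex deletion problem, and Cao [4] solved Interval Edge Deletion in time $k^{\mathcal O(k)}(n+m)$.

Kernelization has taken longer. A *polynomial kernel* is a polynomial-time algorithm that turns an instance into an equivalent one of size polynomial in $k$. Bliznets, Fomin, Pilipczuk and Pilipczuk [2] gave a subexponential algorithm for Interval Completion, and much of their work goes into coping with the lack of such a kernel. Agrawal, Misra, Saurabh and Zehavi [1] found one for Interval Vertex Deletion. Very recently Sheng, Bai and Xiao [15] obtained kernels for Interval Completion: a randomized one with $\widetilde{\mathcal O}(k^{18})$ vertices and a deterministic one with $\mathcal O(k^{36})$ vertices. The edge deletion case is listed as an open problem in the survey of Crespelle, Drange, Fomin and Golovach [6].

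Neither approach carries over directly. Vertex deletion is a hitting problem for a fixed family of obstructions, whereas deleting an edge can create new obstructions. The kernels of [15] come from a reduction to Odd Cycle Transversal in which the edges of $G$ supply permanent constraints, and deleting one edge can remove arbitrarily many of them. The answer was not clear either, since edge deletion has no polynomial kernel even for some classes defined by a single forbidden path or cycle, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [10].

**Our results and techniques.** We prove the following.

**Theorem 1.1.** *There is a deterministic polynomial-time algorithm that, given an instance $(G,k)$ of Interval Edge Deletion, either solves it or outputs an equivalent instance $(G',k)$ with $\mathcal O(k^{18})$ vertices.*

We first bound the size of cliques by removing irrelevant vertices, and then shorten long sequences of cliques. This plan is familiar from vertex deletion problems [13, 7, 1]. From [2] we take the use of vertices untouched by a solution as landmarks in its interval model, as well as a rule for modules.

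The new ingredients are two ways of performing surgery on the model of an unknown solution. The first puts a removed vertex back. It cuts the model at the endpoints of two untouched intervals, replaces two of the pieces, and possibly reverses the central one. The second shows that, in a long interval-like part of the graph, a solution does essentially nothing but partition the vertices. This partition can then be adjusted to follow a minimum cut.

The only forbidden subgraph used in the proofs is the four-cycle. The algorithm needs neither an approximate solution nor matroid methods.

**Organisation of the paper.** Section 2 fixes notation and Section 3 outlines the proof. Sections 4–6 describe the reduction rules and prove them safe. Section 7 bounds the size of a reduced instance, and Section 8 lists open questions.

## 2 Preliminaries

**Graph notation.** Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$ in $G$, and $\triangle$ for the symmetric difference. Adjacency refers to $G$ unless another graph is named. A set $M$ is a *module* if all its vertices have the same neighbors outside $M$.

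**Interval graphs.** A *model* of a graph assigns a closed interval $I(v)$ to each vertex $v$ so that two vertices are adjacent exactly when their intervals meet. We often identify a vertex with its interval. The *span* of a connected vertex set is the union of its intervals.

An interval graph has no induced four-cycle. Pairwise intersecting intervals have a common point; this is the *Helly property*. A vertex that does not meet an interval $J$ lies on the left or on the right *side* of $J$. The next lemma is immediate, and we use it throughout.

**Lemma 2.1.** *Let $x$ be a vertex that meets an interval $J$.*

1. *If $x$ meets a vertex on the left (right) of $J$, then $x$ contains the left (right) end of $J$. If $x$ meets vertices on both sides, then $x$ contains $J$.*
2. *Suppose that $y$ and $y'$ lie on the same side of $J$, and $y$ is at least as near to $J$ as $y'$. If $x$ meets $y'$, then $x$ meets $y$.*

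A *clique path* of a graph $D$ is an ordering $Q_1,\dots,Q_m$ of its maximal cliques in which the cliques containing any given vertex are consecutive. Exactly the interval graphs have clique paths [8]. In polynomial time one can find a clique path with prescribed first and last cliques $A$ and $B$, if there is one. To do so, run the consecutive ones test of [3], requiring also that the cliques other than $A$ are consecutive, and likewise for $B$.

Put $Q_0=Q_{m+1}=\emptyset$. By maximality, for every $j$ there are vertices $u\in Q_j\setminus Q_{j-1}$ and $v\in Q_j\setminus Q_{j+1}$, possibly equal. For any such vertices,
$$N_D[u]\cap N_D[v]=Q_j. \tag{2.1}$$

**Strips.** A *strip with ends $(A,B)$* is a graph with a model inside a closed segment, such that the vertices of $A$ contain the left end of the segment and those of $B$ contain the right end. Other vertices may contain these points too. We use three simple operations.

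- *Clipping.* Take a model, a segment $J$, and some vertices that meet $J$, and intersect their intervals with $J$. By the Helly property, the adjacencies among them do not change.
- *Mirroring* a strip exchanges its ends.
- *Stretching* a vertex to the whole segment adds it to both ends and makes it adjacent to all vertices of the strip.

**Lemma 2.2.** *Let $D_1,\dots,D_q$ be strips, where $D_i$ has ends $(A_i,B_i)$. Suppose that the strips containing any given vertex are consecutive, and that $V(D_i)\cap V(D_{i+1})\subseteq B_i\cap A_{i+1}$ for all $i<q$. Then the union of the graphs $D_i$ is a strip with ends $(A_1,B_q)$.*

*Proof.* Place the models side by side with gaps between them. Extend the common vertices of two consecutive strips across the gap. These vertices are already pairwise adjacent, so no new edge appears. ∎

**Probe models.** For $P\subseteq V(G)$, a *$P$-model* of $G$ assigns intervals to all vertices of $G$, but has to represent correctly only the pairs with at least one vertex in $P$. The vertices of $P$ are the *probes*. Recognition of partitioned probe interval graphs, applied after discarding the edges with no endpoint in $P$, gives the following.

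**Theorem 2.3** ([11, 14])**.** *Given $G$ and $P$, one can decide in polynomial time whether $G$ has a $P$-model.*

**Interval edge deletion.** We assume $k\ge1$. A *solution* to $(G,k)$ is a spanning interval subgraph $H$ of $G$ that misses at most $k$ edges. A vertex is *touched* by $H$ if it is incident with a missing edge, and *untouched* otherwise. At most $2k$ vertices are touched. A set is untouched if all its vertices are.

A reduction rule is *safe* if it preserves the answer. No rule changes $k$. Deleting vertices from a YES-instance gives a YES-instance, so for rules that delete vertices only the converse needs proof.

## 3 Overview of the algorithm

Fix a solution and its model. Away from the endpoints of the touched vertices, this model describes $G$ correctly. If $G$ is large, then the model has a large clique or a long sequence of maximal cliques that avoids these endpoints.

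**Large cliques.** A large clique contains many twins, many nested intervals, or many pairwise crossing intervals. We call a sequence of either of the last two kinds a *ladder*. We would like to delete the middle vertex $w$ of a long ladder whose surroundings can be drawn correctly.

A solution for $G-w$ leaves two ladder vertices $w_a$ and $w_b$ untouched, one on each side of $w$ in the sequence. Their four endpoints cut its model into five strips. We replace the second and the fourth by the corresponding parts of the correct drawing, which contain the endpoints of $w$.

The difficulty is that, in a nested ladder, the solution and the drawing may disagree about which vertices lie on the left and which on the right. We can resolve this in two extreme cases: when both sides must be occupied all along the ladder, and when one side can be left empty. A sufficiently long nested ladder in a YES-instance contains one of them.

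**Long sequences of cliques.** Consider a long induced interval subgraph attached to the rest of $G$ only through its first and last cliques. Every solution preserves a clique near each end. The vertices between these two cliques form several connected pieces in the solution, and we show that each piece can be redrawn in its original order.

Since cliques are now small, there is a long stretch in which no vertex of the two preserved cliques starts or ends. Within this stretch the partition into pieces can be made to follow one of $\mathcal O(k)$ precomputed minimum cuts. We add an edge that crosses none of them. This step makes the graph denser, which lets the other rules continue.

## 4 Twins and modules

**Reduction rule 4.1 (Twin Rule).** If $2k+2$ vertices have the same closed neighborhood, delete one of them.

**Reduction rule 4.2 (Module Rule).** Suppose that, for some set $X$, the graph $G-X$ has $2k+3$ components that induce interval graphs and are modules of $G$ with the same neighborhood. Delete one of them.

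The second rule and its proof are adapted from [2].

**Lemma 4.1.** *Both rules are safe.*

*Proof.* Take a model of a solution to the reduced instance. For the Twin Rule, one of the remaining twins is untouched, and we give its interval to the deleted vertex.

For the Module Rule, let $S$ be the common neighborhood. Two of the remaining modules, $M_1$ and $M_2$, are untouched. Their spans are disjoint, say with $M_1$ on the left. A short enough segment immediately to the right of the span of $M_1$ is contained in every vertex of $S$ and meets no other vertex. We draw the deleted module there. ∎

## 5 Ladders

In this section we bound the number of different neighborhoods that occur in a clique.

### 5.1 Ladders and their drawings

**Definition 5.1.** A *ladder of length $h$* is a sequence $w_0,\dots,w_h$ of pairwise adjacent vertices whose *layers*
$$Y_i=N[w_{i-1}]\,\triangle\,N[w_i],\qquad 1\le i\le h,$$
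are nonempty and pairwise disjoint. It is *nested* if $N[w_{i-1}]\supsetneq N[w_i]$ for every $i$. It is *crossing* if, for every $i$, both of the following sets are nonempty:
$$Y_i^-=N[w_{i-1}]\setminus N[w_i],\qquad Y_i^+=N[w_i]\setminus N[w_{i-1}].$$

Write $Y=Y_1\cup\dots\cup Y_h$. No $w_i$ belongs to $Y$. Since the layers are disjoint, for each vertex $v$ the truth value of "$v\in N[w_i]$" changes at most once as $i$ grows.

A *drawing* of the ladder is a $(Y\cup\{w_0,\dots,w_h\})$-model of $G$. For nested ladders we need three more notions.

- A drawing is *one-sided* if all of $Y$ lies to the right of $w_h$.
- A layer $Y_i$ is *two-sided* if the ladder $w_{i-1},w_i$ has no one-sided drawing.
- For $1\le a<b\le h$, an *$(a,b)$-switch* is a vertex $x\in N[w_b]$ that has a neighbor in $Y_b$, has no neighbor in $Y_a$, has a neighbor outside $N[w_a]$, and satisfies $N[w_b]\not\subseteq N[x]$.

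**Lemma 5.2.** *One can test in polynomial time whether a ladder has a drawing, and whether a nested ladder has a one-sided drawing.*

*Proof.* The first test is Theorem 2.3. For the second, add a nonprobe $z$ adjacent to $w_0,\dots,w_h$, and a probe $z'$ adjacent only to $z$.

A one-sided drawing extends to the new graph: put $z'$ far to the left, and let $z$ run from $z'$ to a common point of the $w_i$. Conversely, take a probe model of the new graph, mirrored so that $z'$ lies to the left of $w_0$. A vertex of $Y$ to the left of $w_h$ would meet $z$, because it meets $w_0$. So there is no such vertex. ∎

**Lemma 5.3.** *Let $w_0,\dots,w_h$ be a nested ladder. If the ladder $w_0,w_h$ has a one-sided drawing, then so does $w_0,\dots,w_h$.*

*Proof.* The two ladders have the same set $Y$. For $0<i<h$, replace $I(w_i)$ by $(I(w_i)\cap I(w_0))\cup I(w_h)$, which is an interval by the Helly property. It meets all of $N[w_h]$ and nothing outside $N[w_0]$. A vertex of $Y$ meets $w_0$ and misses $w_h$, so it meets the new interval exactly when it met the old one. Thus all pairs containing $w_i$ are now represented correctly. ∎

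**Lemma 5.4.** *Suppose that a nested ladder has a one-sided drawing, and let $1\le a\le h$. There is a vertex $z\in Y_a$ with the following property. If $x\in N[w_a]$ and $o\notin N[w_a]$ are adjacent and at least one of them is in $Y$, then $x$ is adjacent to $z$.*

*Proof.* In the drawing, all of $Y$ lies to the right of a common point of $w_a$ and $w_h$. In particular, $Y_a$ lies to the right of $w_a$. Let $z$ be a vertex nearest to $w_a$ on its right. By Lemma 2.1, $z$ meets $w_{a-1}$, so $z\in Y_a$.

Since $x$ or $o$ is a probe, they meet, and they do so to the right of the common point. Hence $o$ lies to the right of $w_a$. By Lemma 2.1 again, $x$ meets $z$. ∎

### 5.2 An irrelevant vertex

Put $c=6k+3$ and $\ell=2c$. A ladder of length $\ell$ is *reducible* if it is of one of the following types:

- **(i)** it is crossing and has a drawing;
- **(ii)** it is nested, has a drawing, and all its layers are two-sided;
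- **(iii)** it is nested, has a one-sided drawing, and has no switch.

By Lemma 5.2, this can be tested in polynomial time.

**Reduction rule 5.1 (Ladder Rule).** If $w_0,\dots,w_\ell$ is a reducible ladder, delete $w_c$.

**Theorem 5.5.** *The Ladder Rule is safe.*

*Proof.* Let $w=w_c$, and let $H$ be a solution to $(G-w,k)$ with a model $\sigma$. Let $\delta$ be a drawing of the ladder, chosen one-sided in type (iii). Call a strip with vertex set $X\ni w$ *good* if it is a subgraph of $G[X]$ that contains $H[X\setminus\{w\}]$ and all edges of $G[X]$ at $w$. A good strip on $V(G)$ is a solution to $(G,k)$, and we shall construct one.

Call an index $j$ *clean* if $\{w_{j-1},w_j,w_{j+1}\}\cup Y_j\cup Y_{j+1}$ is untouched by $H$. A touched vertex prevents at most three indices from being clean. So there are clean indices $a\in[1,c-2]$ and $b\in[c+2,\ell-1]$. Put
$$K=N[w_a]\cap N[w_b],\qquad W=N[w_a]\cup N[w_b].$$
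Then $K\subseteq N[w]\subseteq W$ and $W\setminus K=Y_{a+1}\cup\dots\cup Y_b$. Every $w_i$ belongs to $K$.

In each of $\sigma$ and $\delta$, let $J$ be the intersection and $O$ the union of the intervals of $w_a$ and $w_b$. In both, the vertices meeting $J$ are those of $K$ and the vertices meeting $O$ are those of $W$, except that $w$ is absent from $\sigma$. We define three pairs of sets.

- $B_L$ ($B_R$) consists of the vertices of $K$ adjacent to a vertex of $Y$ that lies to the left (right) of $J$ in $\delta$.
- $C_L$ ($C_R$) consists of the vertices of $W$ adjacent to a vertex of $Y$ that lies to the left (right) of $O$ in $\delta$.
- $A_L$ ($A_R$) consists of the vertices of $W$ that, in $\sigma$, meet a vertex lying to the left (right) of $O$.

We build the strip from the inside out, using three constructions.

*The core.* Clip the vertices of $K\setminus\{w\}$ to $J$ in $\sigma$, and give $w$ the whole segment. This is a good strip on $K$. If $y\notin K$ is untouched, then all vertices of $N(y)\cap K$ contain the end of the core on the side where $y$ lies in $\sigma$.

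*The middle parts.* Let $M_R$ be the set of vertices of $W\setminus K$ that lie to the right of $J$ in $\delta$. In $\delta$, clip $M_R\cup B_R$ to the segment between the right ends of $J$ and $O$. Since $C_R\subseteq M_R\cup B_R$, this gives a strip with ends $(B_R,C_R)$. Define the left middle part symmetrically.

The vertices of $W\setminus K$ are probes. Hence the edges at these vertices in the middle parts are exactly their edges in $G[W]$. Any other edge of a middle part lies within $B_L$ or within $B_R$. By Lemma 2.2 we conclude:

$(\ast)$ *A good strip on $K$ with ends $(B_L,B_R)$ extends to a good strip on $W$ with ends $(C_L,C_R)$.*

*The outer parts.* In $\sigma$, take $A_L$ together with the vertices to the left of $O$, and clip them at the left end of $O$. This is a strip with right end $A_L$. Do the same on the right. These two strips are subgraphs of $H$, and they contain all edges of $H$ that have an endpoint outside $W$. By Lemma 2.2, it therefore suffices to find a good strip on $W$ with ends $(A_L,A_R)$.

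In type (ii) we use one more observation. For $j\in\{a,b+1\}$, the layer $Y_j$ has vertices on both sides of $w_j$ in $\sigma$. Indeed, suppose not. Give $w$ the interval of $w_a$ if $j=a$, and that of $w_b$ if $j=b+1$. Up to mirroring, this yields a one-sided drawing of $w_{j-1},w_j$, a contradiction.

**Claim 5.6.** *In types (i) and (ii) there is a good strip on $K$ with ends $(B_L,B_R)$.*

*Proof.* In type (i), take $y\in Y_b^-$ and $y'\in Y_{a+1}^+$. Of the vertices $w_a$ and $w_b$, the vertex $y$ is adjacent only to $w_a$, and $y'$ only to $w_b$. By Lemma 2.1 they lie on opposite sides of $J$ in $\delta$.

Replace each of them by a vertex of $Y\setminus K$ nearest to $J$ on its side. The new $y$ is adjacent to $w_a$ and $w_{b-1}$ and is not in $K$, so it still belongs to $Y_b^-$. Likewise, the new $y'$ belongs to $Y_{a+1}^+$. Now $N(y)\cap K$ and $N(y')\cap K$ are the sets $B_L$ and $B_R$, in some order. Both vertices are untouched, so by the same argument they lie on opposite sides of $J$ in $\sigma$. Thus the core, possibly mirrored, is as required.

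In type (ii) we have $K=N[w_b]$, and the two-sided layer $Y_b$ has vertices on both sides of $J$ in $\delta$. Let $y_L,y_R\in Y\setminus K$ be nearest to $J$ on the two sides. They are adjacent to $w_{b-1}$, so they belong to $Y_b$ and are untouched. Moreover, $B_L=N(y_L)\cap K$ and $B_R=N(y_R)\cap K$. If $y_L$ and $y_R$ lie on opposite sides in $\sigma$, we use the core as before.

Otherwise $B_L$ and $B_R$, which both contain $w$, are comparable by Lemma 2.1. Say $B_L\subseteq B_R$. We show that $K\subseteq N[x]$ for every $x\in B_L$. This is clear for $x=w$. Any other $x\in B_L$ contains $J$ in $\delta$, so it is adjacent to all of $Y_{b+1}$. By the observation above, $x$ then contains the interval of $w_{b+1}$ in $\sigma$. As $x$ is also adjacent to $w$, we get
$$K=Y_{b+1}\cup N[w_{b+1}]\subseteq N[x].$$
So we may mirror the core to put $B_R$ at its right end, and stretch the vertices of $B_L$. The strip remains good. ⌟

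*Types (i) and (ii).* By Claim 5.6 and $(\ast)$, there is a good strip $D$ on $W$ with ends $(C_L,C_R)$.

In $\sigma$, each side of $O$ contains a neighbor of $w_{a-1}$ or of $w_{b+1}$. In type (ii) this follows from the observation on $Y_a$. In type (i), a vertex of $Y_a^-$ and a vertex of $Y_{b+1}^+$ lie outside $W$ and have incomparable neighborhoods in $\{w_{a-1},w_{b+1}\}$, so they lie on opposite sides.

Let $z_L$ and $z_R$ be vertices nearest to $O$ on its two sides in $\sigma$. By Lemma 2.1, each is adjacent to $w_{a-1}$ or $w_{b+1}$. So both belong to $Y_a\cup Y_{b+1}$ and are untouched, and
$$A_L=N(z_L)\cap W,\qquad A_R=N(z_R)\cap W.$$
If $z_L$ and $z_R$ lie on opposite sides in $\delta$, then $A_L$ and $A_R$ are contained in opposite ends of $D$, and we are done.

Otherwise both sets are contained in one end of $D$, and they are comparable. Say $A_L\subseteq A_R$. Each vertex $x\in A_L$ then contains $O$ in $\sigma$. In particular $x\in K\subseteq N[w]$, and hence $W\subseteq N[x]$. We mirror $D$ to put $A_R$ at its right end, and stretch the vertices of $A_L$.

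*Type (iii).* Here $W=N[w_a]$ and $K=N[w_b]$, and the left middle part is empty. Let $z\in Y_a$ be given by Lemma 5.4. It is untouched, and we may assume that $\sigma$ was mirrored so that $z$ lies to the right of $O$. A vertex nearest to $O$ on the right in $\sigma$ is adjacent to $w_{a-1}$, so it belongs to $Y_a$. It follows that $A_R\subseteq C_R$. Because of the right middle part, it now suffices to find a good strip on $K$ with ends $(A_L,B_R)$.

First we check that $A_L\subseteq K$. A vertex $x\in A_L\setminus K$ would belong to $Y$ and have a neighbor outside $W$. By Lemma 5.4 it would be adjacent to $z$. It would then contain $O$ in $\sigma$, contradicting $x\notin K$. So $A_L\subseteq K$, and the vertices of $A_L$ contain the left end of the core.

Let $y\in Y\setminus K$ be nearest to $J$ in $\delta$. As before, $y$ belongs to $Y_b$, is untouched, and satisfies $B_R=N(y)\cap K$. If $y$ lies to the right of $J$ in $\sigma$, the core is as required.

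Suppose that $y$ lies to the left, and let $x\in A_L$. In $\sigma$, the vertex $x$ covers the part of $O$ to the left of $J$, so it is adjacent to $y$. If $x$ has a neighbor in $Y_a$, then it is adjacent to $z$ by Lemma 5.4, so it contains $O$ and $K\subseteq N[x]$. If $x$ has no neighbor in $Y_a$, then $K\subseteq N[x]$ because $x$ is not an $(a,b)$-switch. We can therefore mirror the core and stretch the vertices of $A_L$. ∎

### 5.3 Finding a reducible ladder

Put
$$\chi=(4k+1)\ell=\mathcal O(k^2),\qquad \nu=(8k+1)\cdot2\ell^2=\mathcal O(k^3).$$

**Lemma 5.7.** *Given a crossing ladder of length $\chi$ or a nested ladder of length $\nu$, one can in polynomial time find a reducible ladder or correctly conclude that $(G,k)$ is a NO-instance.*

*Proof.* We describe a polynomial list of subsequences, one of which is reducible if a solution exists. The algorithm tests them all.

Fix a solution $H$ and a model of it. Call a layer $Y_i$ *intact* if $Y_i\cup\{w_{i-1},w_i\}$ is untouched. At most $4k$ layers are not intact. If a part of the ladder has only intact layers, then the model of $H$ is a drawing of that part and of its subsequences.

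A crossing ladder is split into $4k+1$ parts of $\ell$ layers each. One part has only intact layers, so it is of type (i).

Now consider a nested ladder. Its untouched vertices have a common point in the model, and each vertex of an intact layer lies to the left or to the right of this point. For each touched vertex $x$ and each side, *mark* the first intact layer that contains a neighbor of $x$ on that side, if there is one. At most $4k$ layers are marked.

Split the ladder into $8k+1$ equal parts, and split each part into $\ell$ *blocks* of $2\ell$ layers. Some part has only intact, unmarked layers. The first and last vertices of its blocks form a nested ladder of length $\ell$ with a drawing. If this ladder is not of type (ii), then by Lemma 5.3 some block of the part has a one-sided drawing. Renumber this block as $w_0,\dots,w_{2\ell}$, and let $Y_i$ and $Y$ refer to it. We show that one of its two halves has no switch, and hence is of type (iii).

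Let $x$ be an $(a,b)$-switch of the block, with a neighbor $y\in Y_b$ and a neighbor $o\notin N[w_a]$. Since $x$ has no neighbor in $Y_a$, Lemma 5.4 shows that $x,o\notin Y$ and that $x$ has no neighbor in $Y_1\cup\dots\cup Y_a$. In particular, $x\in N[w_{2\ell}]$ and $o\notin N[w_0]$.

Say that $y$ lies on the left in the model of $H$. We claim that $x$ meets a vertex lying to the left of $w_0$.

- If $x$ is touched, then the layer marked for $x$ and the left side precedes the block, and it contains such a vertex.
- If $x$ is untouched, then $o$ is such a vertex. Otherwise $x$ would meet vertices on both sides of $w_b$, which gives $N[w_b]\subseteq N[x]$.

Since $x$ also meets $w_{2\ell}$, it meets every vertex of $Y$ that lies on the left. Hence all of $Y_1\cup\dots\cup Y_a$ lies on the right.

Thus an $(a,b)$-switch forces $Y_1\cup\dots\cup Y_a$ to lie on one side and a vertex of $Y_b$ to lie on the other. A switch in the first half therefore implies that $Y_1\cup\dots\cup Y_\ell$ has vertices on both sides. A switch in the second half implies that it does not. So one half has no switch. ∎

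A longest nested ladder is a longest chain of closed neighborhoods, so it can be found in polynomial time. For crossing ladders, fix $w_0$ and consider the acyclic digraph on $N[w_0]$ that has an arc from $x$ to $y$ when $N[x]$ and $N[y]$ are incomparable and
$$N[x]\,\triangle\,N[w_0]\subsetneq N[y]\,\triangle\,N[w_0].$$
The paths starting at $w_0$ are exactly the crossing ladders starting at $w_0$. In particular, the vertices of such a path are pairwise adjacent, because $w_j\in N[w_0]\cap N[w_j]$ implies $w_j\in N[w_i]$ for all $i\le j$. So a longest crossing ladder can be found in polynomial time as well.

**Corollary 5.8.** *Suppose that $G$ has no nested ladder of length $\nu$ and no crossing ladder of length $\chi$. Then the untouched vertices of any clique of any solution have at most $\mu=\nu\chi=\mathcal O(k^5)$ different closed neighborhoods.*

*Proof.* Order these neighborhoods by inclusion. A chain has at most $\nu$ elements.

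Take an antichain and one vertex for each of its elements. In a model of the solution, their intervals share a point and none contains another. So their left ends appear in the same order as their right ends. Every vertex of $G$ meets a prefix or a suffix of this sequence, which is therefore a crossing ladder. Hence an antichain has at most $\chi$ elements, and Dilworth's theorem gives the bound. ∎

## 6 Tracks

### 6.1 The rule

**Definition 6.1.** A *track* is an induced subgraph $D$ of $G$, together with a clique path $Q_1,\dots,Q_m$ of $D$, such that only vertices of $Q_1\cup Q_m$ have neighbors outside $D$.

Put $r=8k+1$. The *rim* of the track is the union of the cliques $Q_j$ with $j\le r+1$ or $j\ge m-r$. A *plateau* is a range of indices $[a,b]\subseteq[r+2,m-r-1]$ such that all cliques $Q_a,\dots,Q_b$ meet the rim in the same set $K$. It is *long* if $b-a>r(2k+3)$.

Fix a long plateau. For $1\le i\le r$, put
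$$D_i=G[(Q_{a+i}\cup\dots\cup Q_{b-i})\setminus K],\qquad X_i=Q_{a+i}\setminus K,\qquad X_i'=Q_{b-i}\setminus K.$$
The sets $X_i$ and $X_i'$ are nonempty cliques. Call $i$ *cheap* if they are disjoint and can be separated in $D_i$ by deleting at most $k$ edges. For each cheap $i$, fix a minimum edge cut of $D_i$ between them, and let $L_i\supseteq X_i$ be its source side. We choose $L_i$ connected, which is possible because a component of $D_i[L_i]$ avoiding $X_i$ can be moved to the other side.

For each $j$ with $a+r\le j<b-r$, pick $u_j\in Q_j\setminus Q_{j+1}$ and $v_j\in Q_{j+1}\setminus Q_j$. These two vertices are nonadjacent, lie outside the rim, and belong to every $D_i$. Call $j$ *free* if no $L_i$ contains exactly one of them.

**Lemma 6.2.** *A long plateau has a free index.*

*Proof.* Fix a cheap $i$. As $L_i$ is connected, the indices in $[a+i,b-i]$ whose cliques meet $L_i$ form a range $[a+i,e]$. If $j>e$, then neither $u_j$ nor $v_j$ belongs to $L_i$.

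If $j<e$ and $u_j$ or $v_j$ is outside $L_i$, then this vertex has a neighbor in $L_i$. There are at most $k$ such vertices, and each accounts for at most two values of $j$. So $L_i$ excludes at most $2k+1$ indices. There are $b-a-2r>r(2k+1)$ indices in total. ∎

**Reduction rule 6.1 (Track Rule).** Given a track with a long plateau, find a free index $j$ and add the edge $u_jv_j$.

Write $uv$ for the new edge and $G^+=G+uv$. We fix a *reference model* of $D$, in which a vertex runs from the index of its first clique to the index of its last one. Extending $u$ and $v$ to the point $j+\frac12$ gives a reference model of $D+uv$.

### 6.2 Redrawing a solution

Let $H$ be a solution to $(G,k)$ or to $(G^+,k)$, and fix a model of $H$. Call an index $h\in[2,m-1]$ *clean* if $Q_{h-1}\triangle Q_h$ and $Q_h\triangle Q_{h+1}$ are untouched. A vertex lies in at most two such differences, so at most $8k$ indices are not clean.

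**Lemma 6.3.** *Let $h$ be clean. If $H$ is a solution to $(G^+,k)$, assume also that $h\le r+1$ or $h\ge m-r$. Then the model of $H$ has a point $p_h$ such that the vertices of $D$ containing $p_h$ are exactly those of $Q_h$.*

*Proof.* Take $y\in Q_{h-1}\setminus Q_h$ and $y'\in Q_{h+1}\setminus Q_h$. They are untouched. They are also nonadjacent; for $G^+$ this holds because one of them is in the rim.

Two vertices of $Q_h$ that are nonadjacent in $H$ would both be touched. They would then belong to $Q_{h-1}\cap Q_{h+1}$ and form an induced four-cycle with $y$ and $y'$. So $Q_h$ is a clique of $H$, and its vertices have a common point $p_h$.

By (2.1), no other vertex of $D$ contains this point. In the case of $G^+$, the clique $Q_h$ lies in the rim, so the new edge does not affect (2.1). ∎

One of the $r$ pairs $(h,m+1-h)$ with $2\le h\le r+1$ consists of two clean indices. Call it $(s,t)$, and mirror the model so that $p_s<p_t$. Put
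$$S=Q_s\cup Q_t,\qquad U=(Q_s\cup\dots\cup Q_t)\setminus S.$$
In both $G$ and $G^+$, all neighbors of $U$ outside $U$ belong to $S$.

We call the components of $H[U]$ *pieces*. For a piece $P$, let $S_P$ be the set of vertices of $S$ that meet the span of $P$. Let $S_P^*\subseteq S_P$ consist of those that contain the whole span.

**Lemma 6.4.** *Let $\Gamma\in\{G,G^+\}$. Partition $U$ into possibly empty sets $\widehat P$, one for each piece $P$, so that every vertex of $S_P^*$ is adjacent to all of $\widehat P$. Then $\Gamma$ has a spanning interval subgraph that contains $H-U$ and all the graphs $\Gamma[\widehat P\cup S_P]$.*

*Proof.* The spans of the pieces are pairwise disjoint and avoid $p_s$ and $p_t$. The vertices meeting the span of $P$ are exactly those of $P\cup S_P$. Each vertex of $S_P$ contains $p_s$ or $p_t$, so it contains an end of the span. Let $A_P$ and $B_P$ be the sets of vertices of $S_P$ that contain the left and the right end, respectively. Then $A_P\cap B_P=S_P^*$.

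We claim that $\Gamma[\widehat P\cup S_P]$ is a strip with ends $(A_P,B_P)$. Clip its vertices to $[s,t]$ in the reference model for $\Gamma$. The vertices of $Q_s$ now contain the left end, and those of $Q_t$ contain the right end. Next, stretch the vertices of $S_P^*$. This creates no edge, since they are adjacent to all of $\widehat P$ by assumption, and to the rest of $S_P$ already in $H$. There are three cases.

- *The span lies between $p_s$ and $p_t$.* A vertex of $A_P\setminus B_P$ misses $p_t$, so it belongs to $Q_s$. Likewise $B_P\setminus A_P\subseteq Q_t$. The strip is as required.
- *The span lies to the left of $p_s$.* Every vertex of $S_P$ contains $p_s$. Hence $B_P=S_P\subseteq Q_s$ and $A_P=S_P^*$, and the mirrored strip is as required.
- *The span lies to the right of $p_t$.* This is symmetric to the previous case.

Now cut the model of $H-U$ at the ends of all spans, which gives a sequence of strips. For each piece $P$, replace the strip over its span by the one just constructed. The new strip contains the old one, which is $H[S_P]$. Lemma 2.2 finishes the proof. ∎

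### 6.3 Safeness

**Theorem 6.5.** *The Track Rule is safe.*

*Proof.* Let $H$ be a solution to $(G^+,k)$. Apply Lemma 6.4 with $\Gamma=G$ and $\widehat P=P$ for every piece. The resulting graph contains every edge of $H$ other than $uv$, so it is a solution to $(G,k)$.

Conversely, let $H$ be a solution to $(G,k)$. Choose $i\in[1,r]$ such that $a+i$ and $b-i$ are clean. By Lemma 6.3, the set $Q_{a+i}\setminus S$ lies in a single piece $P$, and $Q_{b-i}\setminus S$ lies in a single piece $P'$. The span of $P$ contains $p_{a+i}$, and $S$ is contained in the rim. Therefore
$$S_P^*\subseteq K\cap S\subseteq S_P, \tag{6.1}$$
and the same holds for $P'$.

Let $Z=V(D_i)\setminus(X_i\cup X_i')$, which is a subset of $U$. Each vertex of $Z$ is adjacent to all of $K$, and its other neighbors lie in $D_i$. We apply Lemma 6.4 with $\Gamma=G^+$, moving each vertex of $Z$ to $P$ or $P'$ and leaving all other vertices in their pieces. By (6.1), the hypothesis of the lemma holds. Every edge of $H$ with no endpoint in $Z$ is retained.

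If $P=P'$, we move all of $Z$ to $P$. Then $V(D_i)\cup K\subseteq\widehat P\cup S_P$. So the new graph contains $uv$ and all edges at $Z$, and it misses only edges that $H$ misses.

Suppose that $P\ne P'$. Then $K\subseteq S$, and $X_i$ and $X_i'$ are disjoint. The edges of $D_i$ with exactly one endpoint in $P$ are missing from $H$, and they separate $X_i$ from $X_i'$. Hence $i$ is cheap, and $H$ misses at least as many edges of $D_i$ as there are in the cut defined by $L_i$.

We move $Z\cap L_i$ to $P$ and $Z\setminus L_i$ to $P'$. Inside $D_i$, the new graph misses only edges of that cut. It contains $uv$ because $j$ is free. By (6.1), it also contains all edges between $Z$ and $K$. Thus outside $D_i$ it misses only edges that $H$ misses.

In both cases we obtain a solution to $(G^+,k)$. ∎

## 7 The kernel

Call a set of the form $N[x]\cap N[y]$, where possibly $x=y$, a *candidate*. The algorithm repeats the following steps, starting again whenever the graph changes.

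1. Apply the Twin Rule if possible.
2. If there is a nested ladder of length $\nu$ or a crossing ladder of length $\chi$, use Lemma 5.7 to apply the Ladder Rule or to answer NO.
3. For all candidates $A,B$, try the Module Rule with $X=A\cup B$.
4. For all candidates $A,B$ and each component $C$ of $G-(A\cup B)$, look for one clique path of $G[C\cup A\cup B]$ that starts with $A$ and ends with $B$. Such a path gives a track. If it has a long plateau, apply the Track Rule.

Each round takes polynomial time. Every rule decreases the sum of the number of vertices and the number of nonadjacent pairs, so there are $\mathcal O(n^2)$ rounds.

**Lemma 7.1.** *A YES-instance to which none of these steps applies has $\mathcal O(k^{18})$ vertices.*

*Proof.* Fix a solution $H$ with a clique path $\Omega_1,\dots,\Omega_M$, and put $\Omega_0=\Omega_{M+1}=\emptyset$. By Corollary 5.8 and the Twin Rule, each $\Omega_j$ has at most $(2k+1)\mu+2k=\mathcal O(k^6)$ vertices.

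Call $j\in[1,M]$ clean if $\Omega_{j-1}\triangle\Omega_j$ and $\Omega_j\triangle\Omega_{j+1}$ are untouched. At most $8k$ indices are not clean, so the clean ones form at most $8k+1$ maximal runs. The cliques with unclean indices, together with the first and last clique of every run, contain $\mathcal O(k^7)$ vertices. For every other vertex, all cliques containing it lie strictly inside one run.

Fix a run $[s,t]$ and put
$$A=\Omega_s,\qquad B=\Omega_t,\qquad T=(\Omega_s\cup\dots\cup\Omega_t)\setminus(A\cup B).$$
It suffices to prove that $|T|=\mathcal O(k^{17})$.

By (2.1), applied in $H$ to untouched vertices, $A$ and $B$ are candidates. A touched vertex of $T\cup A\cup B$ belongs to all cliques of the run. Consequently $T$ is untouched, $G$ and $H$ induce the same graph on $T\cup A\cup B$, and each component of $G[T]$ is a component of $G-(A\cup B)$.

*The number of components.* As $j$ goes from $s$ to $t$, the set $\Omega_j\cap(A\cup B)$ changes only when an untouched vertex of $A$ disappears or an untouched vertex of $B$ appears. Vertices with equal closed neighborhoods lie in the same maximal cliques. By Corollary 5.8, there are therefore at most $2\mu$ changes.

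The components of $G[T]$ occupy pairwise disjoint ranges of indices. At most $2\mu$ of them have a change inside their range. The others induce interval graphs and are modules, with at most $2\mu+1$ different neighborhoods among them. Since step 3 does not apply, $G[T]$ has at most
$$2\mu+(2\mu+1)(2k+2)=\mathcal O(k^6)$$
components.

*The size of a component.* Let $C$ be a component of $G[T]$ and let $D=G[C\cup A\cup B]$. Intersect $\Omega_s,\dots,\Omega_t$ with $V(D)$, and discard repeated and nonmaximal sets. This gives a clique path of $D$ from $A$ to $B$. So step 4 has found some such path $Q_1,\dots,Q_m$, and this path has no long plateau.

For $r+2\le j\le m-r-1$, the intersection of $Q_j$ with the rim changes only when a vertex of $Q_{r+1}$ disappears or a vertex of $Q_{m-r}$ appears. Both sets are cliques of $H$. The touched vertices of $D$ are adjacent to all other vertices of $D$, so they cause no change. By Corollary 5.8 there are at most $2\mu$ changes, and hence
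$$m=\mathcal O(\mu k^2)=\mathcal O(k^7).$$

Vertices of $C$ with the same first clique have pairwise comparable closed neighborhoods in $G$. There are at most $\nu$ such neighborhoods, and each belongs to at most $2k+1$ vertices. Thus
$$|C|\le m\,\nu\,(2k+1)=\mathcal O(k^{11}).$$
Multiplying by the number of components gives $|T|=\mathcal O(k^{17})$. ∎

*Proof of Theorem 1.1.* Run the algorithm above. Its rules preserve the answer by Lemma 4.1, Theorem 5.5 and Theorem 6.5. If the final graph exceeds the bound of Lemma 7.1, answer NO. Otherwise output it. ∎

## 8 Conclusions

Together with [1] and [15], Theorem 1.1 gives polynomial kernels for modification to interval graphs by vertex deletions, by edge additions, and by edge deletions. We close with two questions.

First, our proof does not cover Interval Editing, where edges may be both added and deleted. Lemma 6.4 uses the fact that a solution is a subgraph of the input, so that no unrelated vertex can enter the span of a piece. With added edges, unrelated parts of the graph may overlap, and we do not know whether a similar redrawing is possible. Does Interval Editing have a polynomial kernel?

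Second, we have not optimized the exponent. A large part of it comes from applying the Track Rule to one component at a time, and from multiplying the bounds for twins, nested ladders and crossing ladders. It would be interesting to know whether a kernel of low degree exists, and whether the same surgery leads to smaller kernels for the other two problems.
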